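\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[capitalise]{cleveref}
\allowdisplaybreaks

\newcommand{\xT}{\mathbf{x}_T}
\newcommand{\pT}{\mathbf{p}_T}
\newcommand{\kT}{\mathbf{k}_T}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\pb}{\bar p_T}
\newcommand{\Ng}{\mathcal{N}_\gamma}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Ci}{\tilde C_\gamma^{\rm ideal}}
\newcommand{\Ks}{\mathsf{K}}
\newcommand{\thy}{\tau_{\rm hydro}}

\begin{document}

\title{Pre-equilibrium photons from an inhomogeneous plasma:\\ scaling laws for the yield and the anisotropic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known scaling law for pre-equilibrium photons treats every transverse point of a heavy-ion collision as an independent Bjorken flow, and therefore gives no azimuthal anisotropy. We extend it to a transversely expanding plasma with a smooth profile of arbitrary shape and amplitude. We show that the first-order gradient correction to the spectrum vanishes. The complete second-order correction consists of two new scaling functions, one for the yield and one for the elliptic flow, and we express both through spatially homogeneous QCD kinetic theory. We obtain the elliptic flow function in closed form at both ends of the equilibration process. Near equilibrium it is fixed, including the first viscous correction, by two moments of the homogeneous emission. For hard photons from the collinear cascade it is a derivative of the known scaling function, to all orders in the number of splittings. For falling spectra and power-law cooling or heating it is then negative, opposite in sign to the result of boosting a thermal rate with the pre-flow.
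\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Photons leave the Quark-Gluon Plasma (QGP) without rescattering. They are one of the few probes of the first fm/$c$ of a heavy-ion collision, during which an anisotropic, gluon-dominated state approaches equilibrium~\cite{Berges:2020fwq}. Describing their yield and their elliptic flow $v_2$ together remains an open problem~\cite{Wu:2026}, so both quantities are needed for every source, including the earliest.

For the yield, Garcia-Montero, Mazeliauskas, Plaschke and Schlichting~\cite{GMPS} showed that the emission from a homogeneous Bjorken flow has a scaling form, and computed the scaling function $\Ng$ in QCD kinetic theory. They applied it to collisions cell by cell,
\begin{equation}\label{eq:local}
\frac{dN}{d^2\pT dy}\simeq(\eta/s)^2\,\Ci\int d^2\xT\;\Ng(\tilde w,\pb)\,.
\end{equation}
Here $\tilde w=\tau T/(4\pi\eta/s)$, $\pb=\sqrt{\eta/s}\,p_T/(\tau^{1/3}T)_\infty^{3/2}$, and $\Ci$ is a moment of the thermal rate. The method has since been applied to dileptons~\cite{GPS} and charm~\cite{Coquet:2026}, and photon rates beyond hydrodynamic truncations have been studied in Bjorken flow~\cite{deBrito:2026}. \Cref{eq:local} neglects transverse gradients. It gives $v_2=0$ by construction, and the error made in the yield has not been derived.

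The flow of early photons has been treated by other means. It was set to zero in Ref.~\cite{Monnai}, computed from parametrized anisotropic distributions in Ref.~\cite{Kasmaei}, and estimated in Ref.~\cite{Gale} by folding near-thermal rates with the K{\o}MP{\o}ST energy-momentum tensor~\cite{Kompost}. A parton cascade gave a negative $v_2$~\cite{Greif}, by a mechanism known from jet-medium photons~\cite{Turbide}. Analytic spectra with transverse expansion exist for ideal Gubser flow~\cite{Paquet}. We know of no counterpart of \cref{eq:local} that includes transverse dynamics.

In this paper we derive one. The profile enters through the local equilibration length
\begin{equation}\label{eq:ell}
\ell(\xT)=\frac{(\eta/s)^{3/2}}{(\tau^{1/3}T)^{3/2}_\infty(\xT)}\,,
\end{equation}
and the spectrum emitted up to a proper time $\thy$ is
\begin{equation}\label{eq:main}
\boxed{\;\frac{dN}{d^2\pT dy}=(\eta/s)^2\,\Ci\int d^2\xT\Big\{\Ng+|\nabla\ell|^2\big[\Gc_0+\Gc_2\cos2\psi\big]\Big\}+O(\nabla^3)\;}
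\end{equation}
where $\psi$ is the angle between $\pT$ and $\nabla\ell$. Like $\Ng$, the functions $\Gc_0$ and $\Gc_2$ depend only on the local $\tilde w$ and $\pb$. The third-order terms contain only odd harmonics, so the error in the yield and in $v_2$ is of fourth order. We expand neither in the amplitude of the inhomogeneity nor in the distance from equilibrium.

Our main results are \cref{eq:main}, the expressions \eqref{eq:G} for $\Gc_0$ and $\Gc_2$, and the closed forms \eqref{eq:Gideal}, \eqref{eq:Gvisc} and \eqref{eq:Ghard}. The last of these gives the elliptic flow of hard photons from $\Ng$ by differentiation and determines its sign.

The derivation uses a change of coordinates combined with a Weyl rescaling. This idea is due to Gubser~\cite{Gubser}, and Ref.~\cite{Denicol} applied it to kinetic theory for his symmetric profile. The coordinates we use for a general profile are the Lorentzian version of a known geometric construction: Epstein's envelopes of horospheres~\cite{Epstein}, or equivalently three-dimensional Fefferman--Graham coordinates~\cite{Skenderis}. We verify the properties we need directly.

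In \cref{sec:kinetic} we state our assumptions and transform the Boltzmann equation. \Cref{sec:scaling} derives \cref{eq:main} and evaluates it for an ideal fluid. \Cref{sec:noneq} treats the viscous regime and the hard photons. In \cref{sec:pheno} we turn to elliptic fireballs, and \cref{sec:summary} concludes. \Cref{sec:checks} contains two independent checks in the laboratory frame. The paper is analytic and reports no simulations.

Transverse vectors are bold, $\nabla$ is the transverse gradient, $\zeta$ is the space-time rapidity, and $k=(k_T^2+k_z^2)^{1/2}$.

\section{QCD kinetic theory with transverse gradients}\label{sec:kinetic}

\subsection{Collision integrals and initial conditions}\label{sec:setup}

We consider boost-invariant solutions of the Boltzmann equation for massless partons,
\begin{equation}\label{eq:boltz}
p^\mu\partial_\mu f_a=p\,C_a[f]\,,\qquad \frac{dN}{d^4X\,d^3\vec p}=\frac{\nu_\gamma}{(2\pi)^3}\,C_\gamma[f]\,.
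\end{equation}
We assume only that $p\,C_a$ is local, is a Lorentz and parity scalar, and contains no fixed scale, so that it has momentum dimension two. This holds for leading-order QCD kinetic theory at fixed coupling~\cite{AMY}, with all $2\leftrightarrow2$ and $1\leftrightarrow2$ processes. It also holds with the isotropic screening of Ref.~\cite{GMPS}, if that prescription is applied in the local Landau frame.

As in Ref.~\cite{GMPS}, the initial distribution is an azimuthally symmetric function of $\vec p/Q_s$, given at $\tau_0=1/Q_s$. By scale invariance, the homogeneous solutions for all $Q_s$ are a single function $f^{\rm Bj}(\rho,k_T,k_z)$ of
\begin{equation}\label{eq:scaled}
\rho=\frac{\tau}{\ell}=\frac{(4\pi\tilde w)^{3/2}}{\mathcal E^{3/8}(\tilde w)}\,,\qquad \vec k=\frac{\ell\,\vec p}{\eta/s}\,,
\end{equation}
where $\mathcal E=\tau^{4/3}e/(\tau^{4/3}e)_\infty$ is the energy attractor~\cite{GMS}. Since $\ell\propto1/Q_s$, the initial value $\rho_0$ is a constant. We use $\rho$ in place of $\tilde w$.

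We now let $Q_s$ vary over the transverse plane. The quantity $(\tau^{1/3}T)_\infty(\xT)$ in \cref{eq:ell} is the value that a homogeneous system with the local initial data would reach, so $\ell$ is a property of the initial state. The gradient expansion is the expansion in $\epsilon$ for $\ell(\xT)=\ell_1(\epsilon\xT)$, with $\ell_1$ smooth and positive, at fixed $p_T$ and $\thy$. As usual, we assume that the collision integrals can be expanded around $f^{\rm Bj}$ and that the moments used below exist. We make no claim about convergence of the series.

\subsection{Comoving coordinates}

Let $\bg=\nabla\ell(\bxi)$ and $\ba=\rho\,\bg/2$. We define coordinates $(\rho,\bxi)$ by
\begin{equation}\label{eq:map}
\tau=\frac{\rho\,\ell(\bxi)}{1-a^2}\,,\qquad \xT=\bxi+\tau\ba\,,
\end{equation}
and introduce
\begin{equation}\label{eq:defs}
\Omega=\frac{\tau}{\rho}\,,\qquad
\bu=\frac{2\ba}{1-a^2}=\frac{\tau\bg}{\ell}\,,\qquad
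A=1+\rho^2B\,,\qquad
B_{ij}=\frac{\ell\,\partial_i\partial_j\ell}{2}-\frac{|\bg|^2}{4}\delta_{ij}\,.
\end{equation}
Then $u^\tau\equiv(1+|\bu|^2)^{1/2}=1+\bu\cdot\ba$ and $\ba=\bu/(1+u^\tau)$. Consider the one-forms
\begin{equation}
\theta^0=\Omega\,d\rho\,,\qquad \bm\theta=d\bxi+\tfrac12\tau\rho\,d\bg=\frac{\Omega}{\ell}\,A\,d\bxi\,.
\end{equation}
Differentiating $\ba$ gives $d\bxi+\tau d\ba=\ba\,\theta^0+\bm\theta$. Differentiating $\ln\tau$ gives $d\tau=\theta^0+\bu\cdot(d\bxi+\tau d\ba)$. Hence
\begin{equation}\label{eq:boost}
d\tau=u^\tau\theta^0+\bu\cdot\bm\theta\,,\qquad d\xT=\bu\,\theta^0+\bm\theta+\ba\,(\bu\cdot\bm\theta)\,.
\end{equation}
This is a pure Lorentz boost with four-velocity $(u^\tau,\bu)$. The Minkowski metric is therefore exactly
\begin{equation}\label{eq:metric}
-d\tau^2+d\xT^2+\tau^2d\zeta^2=\Omega^2\Big[-d\rho^2+\ell^{-2}|A\,d\bxi|^2+\rho^2d\zeta^2\Big]\,.
\end{equation}
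The coordinates are regular where $a<1$ and $\det A>0$. For a slowly varying profile this covers the whole region $\tau\le\thy$.

\subsection{Boltzmann equation in the comoving frame}

Let $\vec k$ be the momentum in the frame $(\theta^0,\bm\theta,\tau d\zeta)$, multiplied by $\Omega/(\eta/s)$. For constant $\ell$ this agrees with \cref{eq:scaled}. The left side of \cref{eq:boltz} is the Hamiltonian flow of $\frac12g^{\mu\nu}p_\mu p_\nu$. On the light cone it equals $\Omega^{-2}$ times the flow for the metric in square brackets in \cref{eq:metric}. The right side has dimension two and acquires the same factor. Thus $\Omega$ drops out, and
\begin{equation}\label{eq:boltzhat}
\Big[\partial_\rho-\frac{k_z}{\rho}\partial_{k_z}-2\rho\,(A^{-1}B\,\kT)\cdot\partial_{\kT}+\frac1k\,\mathcal D\Big]f_a=\frac{\eta}{s}\,C_a[f](\vec k)\,.
\end{equation}
The force term is the derivative of $\kT=\ell A^{-1}\bm\pi$ with respect to $\rho$ at fixed canonical momentum $\bm\pi$. The streaming term $\mathcal Df=\{f,k_T^2/2\}$ is a Poisson bracket in $(\bxi,\bm\pi)$. It carries one transverse derivative, and it annihilates every function of $(\rho,k_T,k_z)$ alone.

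We impose $f=f^{\rm Bj}$ at $\rho=\rho_0$. In the laboratory this is the local initial state of Ref.~\cite{GMPS} moving with $\bu\simeq\tau_0\nabla\ln\ell$. That velocity is the universal pre-flow of Ref.~\cite{Pratt} accumulated before $\tau_0$, and it vanishes as $\tau_0\to0$.\footnote{Scaling and energy conservation give $\ell\partial_\ell e=-4e-\tau\partial_\tau e=-2(e+P_T)$. Hence $T^{\tau i}=(e+P_T)u^i=-\frac{\tau}{2}\partial_ie$ at first order.}

\Cref{eq:boltzhat} is exact. If $\ell=c_0+\mathbf c_1\cdot\bxi+c_2\xi^2$, then $B$ is the constant $c_0c_2-|\mathbf c_1|^2/4$ times the unit matrix. In that case $\mathcal Df=0$, and we recover the symmetric flows of Refs.~\cite{Gubser,Grozdanov}.

For a general profile $\mathcal Df^{\rm Bj}=0$, so the only source of deviations from $f^{\rm Bj}$ is $B=O(\nabla^2)$. The streaming term then first contributes at third order. With $\hat{\mathbf k}=\kT/k_T$ we write $\hat k_iB_{ij}\hat k_j=b_0+b_2$, where
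\begin{equation}\label{eq:b}
b_0=\tfrac14\big(\ell\nabla^2\ell-|\bg|^2\big)\,,\qquad
b_2=\tfrac12\big(\hat k_i\hat k_j-\tfrac12\delta_{ij}\big)\,\ell\,\partial_i\partial_j\ell\,.
\end{equation}
These are azimuthal harmonics with $m=0$ and $m=2$. The linearization of $(\eta/s)C$ around $f^{\rm Bj}$ commutes with transverse rotations and reflections, so it acts on harmonic $m$ as an operator $\mathsf L_m$ in $(k_T,k_z)$. It follows that
\begin{gather}
f=f^{\rm Bj}+b_0h_0+b_2h_2+O(\nabla^3)\,,\\
\Big[\partial_\rho-\frac{k_z}{\rho}\partial_{k_z}-\mathsf L_m\Big]h_m=2\rho\,k_T\partial_{k_T}f^{\rm Bj}\,,\qquad h_m(\rho_0)=0\,.\label{eq:h}
\end{gather}
\Cref{eq:h} contains neither the position nor the profile. It describes a homogeneous plasma under a weak transverse expansion ($m=0$) or shear ($m=2$). The scaled photon rate has the same decomposition,
\begin{equation}\label{eq:R}
\Rc\equiv\frac{\nu_\gamma\,k\,C_\gamma[f](\vec k)}{(2\pi)^3\,\Ci}=\Rc^{\rm Bj}+b_0\Rc_0+b_2\Rc_2+O(\nabla^3)\,,
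\end{equation}
where $b_m\Rc_m(\rho,k_T,k_z)$ is the linear change of the rate under $\delta f=b_mh_m$.

\section{Scaling laws for the photon spectrum}\label{sec:scaling}

\subsection{Scaling for an inhomogeneous non-equilibrium plasma}

By \cref{eq:metric}, the volume element is $d^4X=\Omega^4\ell^{-2}\det A\;\rho\,d\rho\,d^2\bxi\,d\zeta$. The invariant $C_\gamma\,d^3\vec p$ equals $(\eta/s)^4\Omega^{-4}\,C_\gamma(\vec k)\,d^3\vec k$. By \cref{eq:boost}, the laboratory momentum $\bar{\mathbf p}_T=\ell(\bxi)\,\pT/(\eta/s)$ is
\begin{equation}\label{eq:Delta}
\bar{\mathbf p}_T=\kT+\bm\Delta\,,\qquad \bm\Delta=2k\,\ba+2\ba\,(\ba\cdot\kT)-a^2\kT\,.
\end{equation}
Boost invariance equates the yields per unit $\zeta$ and per unit $y$. We thus have the exact representation
\begin{equation}\label{eq:exact}
\frac{dN}{d^2\pT dy}=(\eta/s)^2\,\Ci\int d^2\bxi\int_{\rho_0}^{\rho_*}\!d\rho'\rho'\det A\int\frac{d^3\vec k}{k}\;\Rc\;\delta^{(2)}(\bar{\mathbf p}_T-\kT-\bm\Delta)\,,
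\end{equation}
with $A$, $\Rc$ and $\bm\Delta$ evaluated at $\rho'$. The upper limit is fixed by $\tau=\thy$. With $\rho=\thy/\ell(\bxi)$, \cref{eq:map} gives $\rho_*=\rho-\rho^3|\bg|^2/4+O(\nabla^4)$.

To expand \cref{eq:exact} we define
\begin{equation}
[X](\rho,\pb)=\int_{\rho_0}^{\rho}d\rho'\rho'\int\frac{dk_z}{k}\,X\Big|_{k_T=\pb}\,,\qquad D=\pb\frac{\partial}{\partial\pb}\,,\qquad\Theta=\rho\frac{\partial}{\partial\rho}\,.
\end{equation}
The zeroth order is $[\Rc^{\rm Bj}]=\Ng$, the function of Ref.~\cite{GMPS}. We also need
\begin{equation}\label{eq:UVS}
U=\big[\rho'^2\,\Rc^{\rm Bj}\big]=\int_{\rho_0}^\rho d\rho'\,\rho'^2\,\partial_{\rho'}\Ng\,,\qquad
V=\Big[\rho'^2\frac{k^2}{k_T^2}\,\Rc^{\rm Bj}\Big]\,,\qquad S_m=[\Rc_m]\,.
\end{equation}
For a photon at $y=0$ one has $k=k_T\cosh\zeta$, and $dk_z/k$ becomes $d\zeta$. Hence $\ell^2U/\Ng=\langle\tau^2\rangle$ and $\ell^2(V-U)/\Ng=\langle z^2\rangle$ are moments of the homogeneous emission. The second is the variance that sets the longitudinal HBT radius.

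At first order, the integrand of $\int d^2\bxi$ is $-g_i\,\partial[\rho'k\,\Rc^{\rm Bj}]/\partial\bar p_i$. At fixed $p_T$ and $\thy$ this is $\hat{\mathbf p}\cdot\nabla\ell$ times a function of $\ell$, which is a total derivative. The first-order correction therefore vanishes.\footnote{Surface terms are absent if the profile is periodic or constant outside a bounded region. For a finite fireball we require the integrands to vanish in the dilute edge, where $\pb\to\infty$.}

At second order there are four contributions.
\begin{enumerate}
\item The first term of $\bm\Delta$, taken twice, gives $\frac12g_ig_j\partial_i\partial_j(\pb^2V)$, with derivatives with respect to $\bar{\mathbf p}_T$. For any function $W(\pb)$,
\begin{equation}
\pb^2\,\partial_i\partial_jW=\tfrac12\delta_{ij}D^2W+\big(\hat p_i\hat p_j-\tfrac12\delta_{ij}\big)D(D-2)W\,.
\end{equation}
The contribution is therefore $\frac14|\bg|^2\big\{(D+2)^2V+\cos2\psi\,D(D+2)V\big\}$.
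\item The rest of $\bm\Delta$ is the traceless matrix $\frac12\rho'^2(g_ig_j-\frac12|\bg|^2\delta_{ij})$ acting on $\kT$. It gives $-\frac14|\bg|^2\cos2\psi\,DU$.
\item The shift of the upper limit gives $-\frac14|\bg|^2\rho^3\partial_\rho\Ng=-\frac14|\bg|^2\,\Theta U$.
\item The factor $\det A=1+2\rho'^2b_0+\dots$ and \cref{eq:R} give $b_0(2U+S_0)+b_2S_2$, with $\hat{\mathbf k}=\hat{\mathbf p}$.
\end{enumerate}
At fixed $p_T$ and $\thy$, any function $F(\rho,\pb)$ obeys $\ell\partial_\ell F=(D-\Theta)F$. Integration by parts then gives $\int F\,\ell\,\partial_i\partial_j\ell=-\int g_ig_j\,(D-\Theta+1)F$. With \cref{eq:b},
\begin{equation}\label{eq:parts}
\int b_0F=-\frac14\int|\bg|^2(D-\Theta+2)F\,,\qquad
\int b_2F=-\frac14\int|\bg|^2\cos2\psi\,(D-\Theta+1)F\,.
\end{equation}
Adding the four contributions and renaming $\bxi$ as $\xT$, we obtain \cref{eq:main} with
\begin{subequations}\label{eq:G}
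\begin{align}
4\,\Gc_0&=(D+2)^2V-(2D-\Theta+4)\,U-(D-\Theta+2)\,S_0\,,\label{eq:G0}\\
4\,\Gc_2&=D(D+2)\,V-D\,U-(D-\Theta+1)\,S_2\,.\label{eq:G2}
\end{align}
\end{subequations}
A term of order $j$ in the expansion is a rotationally invariant contraction of $j$ gradients with $\hat{\mathbf p}$. It contains only the harmonics $m=j,j-2,\dots$. The next corrections to the yield and to $v_2$ are thus of fourth order, and $v_m$ begins at order $m$ or higher.

At fixed coupling the derivation uses no attractor hypothesis. The coupling enters \cref{eq:G} through the scaled initial data and the combinations $(\eta/s)C_a$ and $C_\gamma/\Ci$, just as it enters $\Ng$. Independence of the coupling can therefore only be approximate, as it is in Ref.~\cite{GMPS}.

\subsection{Scaling for ideal expansion}\label{sec:ideal}

Suppose first that the rate is isotropic in the comoving frame, so that $S_2=0$. For any decaying function $F(\pb\cosh\zeta)$,
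\begin{equation}
D\int d\zeta\,\sinh^2\!\zeta\;F=\int d\zeta\,\sinh\zeta\cosh\zeta\;\partial_\zeta F=-\int d\zeta\,(1+2\sinh^2\!\zeta)\,F\,.
\end{equation}
This says that $(D+2)(V-U)=-U$. Inserting it in \cref{eq:G2} gives
\begin{equation}\label{eq:iso}
(D+2)V=(D+1)U\,,\qquad \Gc_2=\tfrac14D^2U\qquad\text{(isotropic rate)}.
\end{equation}

For an ideal fluid with $\rho_0\to0$, the rate is $\Rc=\bar T^2r(k/\bar T)$, where $\bar T$ is the scaled temperature. The fluid stays at rest in the coordinates \eqref{eq:map} through second order, because $\nabla B$ is of third order. Entropy conservation gives $\bar T^3\rho\det A=1$, so $\delta\ln\bar T=-\frac23\rho^2b_0$ and $S_0=\frac23(D-2)U$. Moreover, $U$ is $\pb^{-10}$ times a function of $\pb\rho^{1/3}$, so $3\Theta U=(D+10)U$. \Cref{eq:G} becomes
\begin{equation}\label{eq:Gideal}
\Gc_0=\tfrac1{36}\big(5D^2+28D-4\big)U\,,\qquad\Gc_2=\tfrac14D^2U\,.
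\end{equation}

Let $M_j=\int_0^\infty dz\,z^{j-1}r(z)$, and let $I_j=\int d\zeta\cosh^{-j}\zeta=\sqrt\pi\,\Gamma(\frac j2)/\Gamma(\frac{j+1}2)$. For $\rho\to\infty$ the substitution $z=\pb\rho'^{1/3}\cosh\zeta$ gives $\Ng=3I_4M_4\,\pb^{-4}$ and $U=3I_{10}M_{10}\,\pb^{-10}$. The first is the ideal power law of Ref.~\cite{GMPS}. Setting $D=-10$, its corrections are
\begin{equation}\label{eq:idealinf}
\Gc_0=6\,U\,,\qquad\Gc_2=25\,U\,,\qquad U=\frac{64}{105}\,\frac{M_{10}}{M_4}\,\frac{\Ng}{\pb^6}\,.
\end{equation}
Both are positive: the blue shift outweighs the faster cooling. Their ratio does not depend on the rate.

The leading term of every higher harmonic follows in the same way. The azimuth enters an isotropic rate only through $\bu\cdot\pT$. At order $m$, harmonic $m$ therefore comes only from the Taylor term $\bar T^2r^{(m)}(z)\,(-\rho'|\bg|\,z\cos\psi/\cosh\zeta)^m/m!$. We use $\cos^m\psi=2^{1-m}\cos m\psi+\dots$ and integrate by parts $m$ times in $z$. The coefficient of $|\nabla\ell|^m\cos m\psi$ is then
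\begin{equation}\label{eq:Gm}
\Gc_m=2^{1-m}\binom{4m+3}{m}\frac{I_{4m+4}\,M_{3m+4}}{I_4\,M_4}\;\frac{\Ng}{\pb^{3m}}\,,\qquad m\ge2\,,
\end{equation}
so that $v_m\propto p_T^{-3m}$. For $m=2$ this agrees with \cref{eq:idealinf}.

\section{Photon flow from non-equilibrium QGP evolution}\label{sec:noneq}

In \cref{eq:G2}, only $S_2$ is not a moment of the Bjorken rate. We now eliminate it at both ends of the equilibration process.

\subsection{Viscous regime}

To first order in $1/\tilde w$, rotational symmetry requires the rate to be an isotropic function plus $w(\rho,k)\,H_{ab}k^ak^b$. Here $H_{ab}$ is the expansion tensor of the fluid, and the function $w$ will not be needed. In the rescaled metric of \cref{eq:metric}, $H_{zz}=1/\rho$ and $H_{ij}=2\rho B_{ij}+O(\nabla^4)$. We write $k_z^2=k^2-k_T^2$ and $q=-w/\rho$. Then
\begin{equation}
\Rc^{\rm Bj}=\Rc_{\rm iso}(\rho,k)+k_T^2\,q(\rho,k)\,,\qquad \Rc_2=-2\rho^2\,k_T^2\,q(\rho,k)\,.
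\end{equation}
Let $U_q$ and $V_q$ be the contributions of $k_T^2q$ to $U$ and $V$, so that $S_2=-2U_q$. The isotropic identity in \cref{eq:iso} applies to $U_q/\pb^2$ and $V_q/\pb^2$, and gives $DV_q=(D-1)U_q$. It also applies to the contribution of $\Rc_{\rm iso}$. Therefore $(D+2)V-(D+1)U=2(V_q-U_q)$. Applying $D$ to both sides,
\begin{equation}
S_2=D\big\{(D+2)V-(D+1)U\big\}\,.
\end{equation}
\Cref{eq:G2} then becomes
\begin{equation}\label{eq:Gvisc}
\boxed{\;4\,\Gc_2=D^2U-(D-\Theta)\,D\big\{(D+2)V-(D+1)U\big\}\;}
\end{equation}
Through first viscous order, the elliptic flow is thus fixed by the spectrum and the moments $\langle\tau^2\rangle$ and $\langle z^2\rangle$ of the homogeneous emission. No ansatz for $\delta f$ or for the viscous correction to the rate enters. \Cref{eq:G} is linear in the rate, so \cref{eq:Gvisc} can be applied separately to the emission after any fixed value of $\rho$.

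\subsection{Hard photons from the collinear cascade}\label{sec:hard}

At weak coupling, once their occupancy has fallen below one, the hard partons have $|k_z|\ll k_T$ and evolve by collinear splitting~\cite{BMSS}. We use the standard cascade description of this regime~\cite{BMSS,MTS}. The splitting rates take their deep Landau-Pomeranchuk-Migdal form, proportional to $\sqrt{\hat q/k}$. Drag, angular diffusion, conversion processes and the logarithmic dependence of $\hat q$ on $k$ are neglected. With isotropic screening, $\hat q$ is a scalar property of the medium. We also take $\rho_0\to0$. The remainder of \cref{sec:noneq} holds within this description.

Let $n_a(\kT)\propto\int\rho\,dk_z\,f_a$ for $a=g,q,\gamma$, normalized so that $n_\gamma=\Ng$ in the homogeneous case. The homogeneous evolution is $\partial_\rho n=\chi'(\rho)\,\Ks n$, where $\chi\propto\int_0^\rho d\rho'\sqrt{\hat q}$ and
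\begin{equation}\label{eq:K}
(\Ks n)_a(k_T)=\frac1{\sqrt{k_T}}\bigg[\sum_b\int_0^1\frac{dz}{z^{3/2}}\,K_{ab}(z)\,n_b\Big(\frac{k_T}{z}\Big)-\bar K_a\,n_a(k_T)\bigg]\,.
\end{equation}
The gain kernels satisfy $K_{ab}\ge0$, and soft divergences cancel between gain and loss. Photons have no loss term, are radiated only by quarks and antiquarks, and do not act back. The solution is $n=e^{\chi\Ks}n_{\rm in}$. With $D=k_T\partial_{k_T}$, \cref{eq:K} implies
\begin{equation}\label{eq:comm}
D\Ks=\Ks D-\tfrac12\Ks\,.
\end{equation}

A perturbation with $m=2$ does not change the scalar $\hat q$, and splitting preserves the direction. After integration over $k_z$, \cref{eq:h} therefore reads
\begin{equation}
\partial_\rho n^{(2)}=\chi'\,\Ks n^{(2)}+2\rho\,Dn\,.
\end{equation}
Using \cref{eq:comm}, one checks by substitution that its solution is
\begin{equation}
n^{(2)}=\rho^2Dn+\tfrac12\chi_2\,\partial_\chi n\,,\qquad\chi_2(\rho)=\int_0^\rho d\rho'\,\rho'^2\,\chi'(\rho')\,.
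\end{equation}
The function $S_2$ is the time integral of the photon gain term $\chi'(\Ks n^{(2)})_\gamma$. Hence
\begin{equation}
S_2=n^{(2)}_\gamma-\int_0^\rho d\rho'\,2\rho'D\Ng=DU+\tfrac12\chi_2\,\partial_\chi\Ng\,.
\end{equation}
Since $|k_z|\ll k_T$, we also have $V=U$. Inserting both in \cref{eq:G2} and using $\Theta U=\rho^2\Theta\Ng$,
\begin{equation}\label{eq:Ghardgen}
4\,\Gc_2=\rho^2D\Theta\Ng-\tfrac12(D-\Theta+1)\big(\chi_2\,\partial_\chi\Ng\big)\,.
\end{equation}
This holds for any history $\hat q(\tau)$, any initial mixture of quarks and gluons, and any number of splittings.

For a power law $\hat q\propto\tau^{2\beta-2}$ with $\beta>0$, we have $\chi\propto\rho^\beta$ and $\chi_2\partial_\chi=\rho^2\Theta/(\beta+2)$. Then
\begin{equation}\label{eq:Ghard}
\boxed{\;\Gc_2=\frac{\rho^2}{8(\beta+2)}\Big[(2\beta+3)D+\Theta+1\Big]\,\Theta\Ng\;}
\end{equation}
Bjorken dilution of the scatterers, $\hat q\propto1/\tau$, corresponds to $\beta=1/2$. The splitting kernels have dropped out of the relation between $\Gc_2$ and $\Ng$.

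\subsection{Sign of the elliptic flow}

Assume that the initial spectra $n_{\rm in}$ do not increase with $k_T$, as is the case in Ref.~\cite{GMPS}. The emission per logarithmic time interval is
\begin{equation}
J=\Theta\Ng=\beta\,\big(\chi\Ks\,e^{\chi\Ks}n_{\rm in}\big)_\gamma\,.
\end{equation}
By \cref{eq:comm}, the operator $2\beta D+\Theta=2\beta(D+\frac12\chi\partial_\chi)$ commutes with $\chi\Ks$. The evolution $e^{\chi\Ks}$ preserves positivity, as for any gain-loss equation, and the photon component of $\Ks$ is a pure gain term. Therefore
\begin{equation}
(2\beta D+\Theta)J=2\beta^2\big(\chi\Ks\,e^{\chi\Ks}Dn_{\rm in}\big)_\gamma\le0\,,
\end{equation}
and \cref{eq:Ghard} gives
\begin{equation}\label{eq:sign}
\Gc_2\le\frac{\rho^2}{8(\beta+2)}\,(3D+1)J\,.
\end{equation}
Thus $\Gc_2<0$ wherever the instantaneous photon spectrum falls faster than $p_T^{-1/3}$. This condition is automatic if $J>0$ and the quark spectrum is non-increasing above $\pb$, because \cref{eq:comm} then gives $DJ\le-J/2$.

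Hard photons are therefore emitted preferentially perpendicular to the gradient, although the medium flows along it. A negative $v_2$ was found numerically in Refs.~\cite{Turbide,Greif}. \Cref{eq:Ghard,eq:sign} give its size and its sign, at leading order in gradients, for every profile.

\subsection{Higher harmonics}

In the laboratory, a cascade that starts at $\mathbf x_0$ stays on the ray $\mathbf x_0+\tau\hat{\mathbf p}$. Write $\ell=\ell(\mathbf x_0+\tau\hat{\mathbf p})$, $\dot\ell=\hat{\mathbf p}\cdot\nabla\ell$ and $\ell_0=\ell(\mathbf x_0)$.

At order $m$, harmonic $m$ requires every gradient to be contracted with $\hat{\mathbf p}$. Gradient corrections to the scalars $\hat q$ and $u^\tau$ contain at least one pair of gradients contracted with each other. So do the corrections to $\bu=\tau\nabla\ln\ell$. All of these can be dropped.

The Doppler factor along the ray is then $1-\tau\dot\ell/\ell$. It multiplies both the time interval and the energy in the medium frame, so the splitting rate acquires its square root. Converting the local scaled time and momentum to those at $\mathbf x_0$ gives a further factor $\ell^{-1}(\ell_0/\ell)^{1/2}$. The leading term of every harmonic is therefore generated by
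\begin{equation}\label{eq:gen}
(\eta/s)^2\,\Ci\int d^2\mathbf x_0\;\Ng\Big(\chi=\hat\chi,\ \pb=\frac{\ell_0\,p_T}{\eta/s}\Big)\,,\qquad
\hat\chi=\int_0^{\thy}\!d\tau\,\frac{\sqrt{\ell_0(\ell-\tau\dot\ell)}}{\ell^2}\;\chi'\Big(\frac\tau\ell\Big)\,.
\end{equation}
Only the homogeneous scaling function is needed here as well.

\section{Phenomenology of the pre-equilibrium flow}\label{sec:pheno}

\subsection{Application to a given event}

\Cref{eq:main} is a single sum over transverse cells, like \cref{eq:local}. Let $\varphi_\ell$ be the azimuth of $\nabla\ell$. The relative correction to the yield and the elliptic flow vector are, at leading order,
\begin{equation}\label{eq:obs}
\frac{\delta N}{N}=\frac{\int d^2\xT\,|\nabla\ell|^2\,\Gc_0}{\int d^2\xT\,\Ng}\,,\qquad
v_2\,e^{2i\Psi_2}=\frac{\int d^2\xT\,|\nabla\ell|^2e^{2i\varphi_\ell}\,\Gc_2}{2\int d^2\xT\,\Ng}\,.
\end{equation}
For a fixed shape of size $R$, and at fixed $\tilde w$ and $\pb$, both scale as $\ell^2/R^2\propto(\eta/s)^3/(dS/d\zeta)$.

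Two cautions apply. First, $\ell$ should be taken from the initial state, since a value inferred from the evolved temperature differs at second order. Second, the expansion requires the pre-flow to be small even after multiplication by the logarithmic slope of the spectrum. When it is not, \cref{eq:exact} can be used with \cref{eq:R}, which keeps the Doppler shift to all orders.

\subsection{Elliptic fireballs}

Suppose that $\ell$ depends only on $x_1^2/R_1^2+x_2^2/R_2^2$. Rescaling the axes shows that $R_i^2\int F(\ell)(\partial_i\ell)^2$ is the same for $i=1$ and $i=2$. In \cref{eq:obs} the factor $e^{2i\varphi_\ell}$ may then be replaced by the eccentricity $\varepsilon_2=(R_2^2-R_1^2)/(R_2^2+R_1^2)$. We quote $v_2$ with respect to the $x_1$ axis. For ideal expansion in the power-law regime, \cref{eq:idealinf} gives
\begin{equation}
v_2=\frac{25}{12}\,\varepsilon_2\,\frac{\delta N}{N}\,,
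\end{equation}
independently of the rate, of $p_T$ and of the radial profile.

Now take the Gaussian $(\tau T^3)_\infty=\Sigma\exp(-x_1^2/2R_1^2-x_2^2/2R_2^2)$, and define $R^{-2}=\frac12(R_1^{-2}+R_2^{-2})$. The weight $\ell^{-j}$ has a transverse integral proportional to $1/j$ times its central value. With this weight, the mean of $|\nabla\ln\ell|^2$ is $1/(jR^2)$. Using $j=4$ for the denominator and $j=8$ for the numerator,
\begin{equation}\label{eq:gauss}
\frac{\delta N}{N}=\frac{8}{35}\,\frac{M_{10}}{M_4}\,\frac{\Sigma^2}{R^2p_T^6}\,,\qquad
v_2=\frac{10}{21}\,\varepsilon_2\,\frac{M_{10}}{M_4}\,\frac{\Sigma^2}{R^2p_T^6}\,.
\end{equation}
For orientation, take $r\propto e^{-z}$, so that $M_{10}/M_4=9!/3!$. The values $R=3$~fm and $\Sigma=0.4$~GeV$^2$ correspond roughly to the Pb-Pb entropy used in Ref.~\cite{GMPS}. \Cref{eq:gauss} then gives $\delta N/N\approx1\%$ at $p_T=3$~GeV and $15\%$ at $2$~GeV. In this example the cell-by-cell formula is accurate at $3$~GeV and deteriorates quickly below.

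Finally, consider hard photons at early times, with a purely gluonic initial state and $\beta=1/2$. Two splittings are needed to make a photon, so $\Ng\propto\chi^2\propto\rho$. For a spectrum $\Ng\propto\rho\,\pb^{-\alpha}$, \cref{eq:Ghard} gives $\Gc_2=-(2\alpha-1)\rho^2\Ng/10$. Boosting an isotropic rate with the same $\Ng$ would instead give $\Gc_2=\alpha^2\rho^2\Ng/12$, by \cref{eq:iso}. For the Gaussian profile, with $j=\alpha+1$, the two results are
\begin{equation}
v_2^{\rm cascade}=-\frac{2\alpha-1}{20(\alpha+1)}\,\varepsilon_2\,\frac{\tau^2}{R^2}\,,\qquad
v_2^{\rm isotropic}=+\frac{\alpha^2}{24(\alpha+1)}\,\varepsilon_2\,\frac{\tau^2}{R^2}\,,
\end{equation}
for the photons emitted up to time $\tau$. An isotropic rate with a quark suppression factor can therefore reproduce the yield and still give the wrong sign of $v_2$.

\section{Summary and Outlook}\label{sec:summary}

We extended the scaling law for pre-equilibrium photons to a plasma with transverse gradients and flow. The formula of Ref.~\cite{GMPS} is the zeroth order of a systematic expansion whose first order vanishes. The second order is given by two scaling functions, $\Gc_0$ and $\Gc_2$, which follow from homogeneous kinetic theory.

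For ideal expansion we found both functions and the leading term of every harmonic. Through first viscous order, $\Gc_2$ is fixed by moments of the homogeneous emission. In the collinear cascade, $\Gc_2$ and the leading higher harmonics are fixed by $\Ng$ itself. There $\Gc_2$ is negative for falling spectra and a power-law $\hat q(\tau)$.

We have not evaluated $S_2$ between these regimes, or $S_0$ away from the ideal limit. Both require a numerical solution of \cref{eq:h}. That equation is linear, has the same variables as the Bjorken problem, and needs to be solved only once for all events.

Running coupling and a non-conformal equation of state lie outside our assumptions. So do momentum anisotropies of the initial state~\cite{GM:2026}, which would add a solution of \cref{eq:h} without its source. \Cref{sec:kinetic} does not depend on the probe, so the same method can be applied to the scaling laws for dileptons~\cite{GPS} and charm~\cite{Coquet:2026}.

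\appendix
\section{Checks in the laboratory frame}\label{sec:checks}

\subsection{Ideal fluid}

At first order the Euler equation gives $\bu=\tau\nabla\ln\ell=\rho\,\bg$, where now $\rho=\tau/\ell(\xT)$. Entropy conservation reads $\partial_\tau(\tau su^\tau)+\nabla\cdot(\tau s\,\bu)=0$, with $\tau s\propto\ell^{-2}$ at leading order. It gives
\begin{equation}
\delta\ln T=\tfrac13\rho^2\big(|\bg|^2-\tfrac12\ell\nabla^2\ell\big)\,.
\end{equation}
We expand the rate $T^2r\big((u^\tau p_T\cosh\zeta-\bu\cdot\pT)/T\big)$ to second order. The changes in $T$, in $u^\tau$ and in $\bu\cdot\pT$ contribute
\begin{equation}
\tfrac13\big(|\bg|^2-\tfrac12\ell\nabla^2\ell\big)(2-D)U+\tfrac12|\bg|^2DU+\tfrac12|\bg|^2\cos^2\!\psi\;D^2U\,.
\end{equation}
The last term uses $\pb^2F''=(D^2-\partial_\zeta^2)F$ for a function $F(\pb\cosh\zeta)$. Integrating by parts in $\xT$, we find $\Gc_2=\frac14D^2U$ and
\begin{equation}
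\Gc_0=\big[\tfrac16(D-\Theta+3)(2-D)+\tfrac12D+\tfrac14D^2\big]U\,.
\end{equation}
With $3\Theta U=(D+10)U$ this is \cref{eq:Gideal}, for any finite $\rho$.

\subsection{Collinear cascade}

In \cref{eq:gen} we change variables to $\rho'=\tau/\ell$, for which $d\rho'=(\ell-\tau\dot\ell)\,d\tau/\ell^2$. Since $\ell-\tau\dot\ell=\ell_0-\frac12\tau^2\ddot\ell+\dots$,
\begin{equation}
\hat\chi=\int d\rho'\,\chi'(\rho')\sqrt{\frac{\ell_0}{\ell-\tau\dot\ell}}=\chi\Big(\frac{\thy}{\ell(\xT)}\Big)+\tfrac14\,\ell\ddot\ell\,\chi_2+O(\nabla^3)\,,
\end{equation}
where $\xT=\mathbf x_0+\thy\hat{\mathbf p}$ is the end of the ray. We use $\xT$ as the integration variable. With $L=\ln\ell(\xT)$, we have $\ln\ell_0=L-\thy\dot L+\frac12\thy^2\ddot L+\dots$. The second-order terms are
\begin{equation}
\tfrac12\thy^2\big(\ddot L\,D+\dot L^2D^2\big)\Ng+\tfrac14\,\ell\ddot\ell\,\chi_2\,\partial_\chi\Ng\,.
\end{equation}
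After integration by parts they become
\begin{equation}
\tfrac12\dot\ell^{\,2}\Big\{\rho^2D\Theta\Ng-\tfrac12(D-\Theta+1)\big(\chi_2\,\partial_\chi\Ng\big)\Big\}\,.
\end{equation}
The second harmonic of $\dot\ell^{\,2}$ is $\frac12|\bg|^2\cos2\psi$, so this reproduces \cref{eq:Ghardgen}.

\end{document}
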